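\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[The bounded real lemma by one completion]{The infinite-dimensional bounded real lemma\\ by one Hilbert space completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the standard and strict bounded real lemmas for discrete-time systems on Hilbert spaces, in the full form stated by Ball, Groenewald and ter Horst. We complete the space of finite past inputs in the seminorm whose square is the net energy supplied plus the squared norm of the state reached. The input-to-state map becomes a contraction $J$, and $H=(JJ^*)^{-1}-I$ solves the Kalman--Yakubovich--Popov inequality. It is in fact the greatest solution.
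\end{abstract}

\maketitle

\section{The theorems}

Let $U,X,Y$ be complex Hilbert spaces and let
\[
M=\begin{bmatrix}A&B\\ C&D\end{bmatrix}\colon X\oplus U\to X\oplus Y
\]
be bounded. It defines a system which, in state $x$ and with input $v$, gives the output $Cx+Dv$ and moves to the state $Ax+Bv$. The transfer function is defined near $0$ by
\[
F(\lambda)=D+\lambda C(I-\lambda A)^{-1}B=\sum_{j\ge0}F_j\lambda^j,
\qquad F_0=D,\quad F_j=CA^{j-1}B\ \ (j\ge1).
\]
We call $F$ \emph{Schur} if it continues analytically to the open unit disk $\D$ with $\|F(\lambda)\|\le1$ there.

\subsection*{Solutions}
For a possibly unbounded selfadjoint operator $H\ge0$ on $X$, put $S_H(x)=\|H^{1/2}x\|^2$ for $x\in\dom H^{1/2}$, and $S_H(x)=\infty$ otherwise. We call $H$ a \emph{solution} if
\begin{equation}\label{kyp}
S_H(Ax+Bv)\le S_H(x)+\|v\|^2-\|Cx+Dv\|^2\qquad(x\in X,\ v\in U).
\end{equation}
The cases $v=0$ and $x=0$ show that $\dom H^{1/2}$ is then invariant under $A$ and contains $BU$. So \eqref{kyp} is exactly the generalized Kalman--Yakubovich--Popov (KYP) inequality of \cite{AKP06,BGH2}, including its domain conditions. For bounded $H$ it reads $M^*(H\oplus I)M\le H\oplus I$. We call $H$ \emph{positive definite} if $\langle Hx,x\rangle>0$ for all nonzero $x\in\dom H$, and \emph{strictly positive} if $H\ge\delta I$ for some $\delta>0$.

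\subsection*{Minimality}
For finitely supported sequences $u=(u_k)_{k\ge0}$ in $U$ and $w=(w_k)_{k\ge0}$ in $Y$, put
\[
Ru=\sum_k A^kBu_k,\qquad Qw=\sum_k A^{*k}C^*w_k .
\]
The system is \emph{controllable} if $R$ has dense range. It is \emph{observable} if $Q$ has dense range, that is, if $\bigcap_k\ker CA^k=\{0\}$. It is
\begin{itemize}
\item \emph{minimal} if it is controllable and observable;
\item \emph{exactly minimal} if $R$ and $Q$ are onto;
\item \emph{$\ell^2$-exactly minimal} if $R$ and $Q$, as densely defined operators on $\ell^2(U)$ and $\ell^2(Y)$, have closures that are onto.
\end{itemize}
The last definition is that of \cite{BGH1,BGH2}. Indeed, the adjoints of $R$ and $Q$ are $x\mapsto(B^*A^{*k}x)_k$ and $x\mapsto(CA^kx)_k$ on their maximal domains. Up to indexing these are the operators $\mathbf W_c^*$ and $\mathbf W_o$ of those papers, so $\mathbf W_c$ and $\mathbf W_o^*$ are the closures of $R$ and $Q$.

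We prove the following two results, which are Theorems 1.3 and 1.4 of \cite{BGH2}. Here $r(A)$ is the spectral radius.

\begin{theorem}[Standard bounded real lemma]\label{standard}\leavevmode
\begin{enumerate}
\item[(i)] If the system is minimal, then $F$ is Schur if and only if there is a positive definite, possibly unbounded, solution.
\item[(ii)] If the system is exactly minimal, then $F$ is Schur if and only if there is a bounded, strictly positive solution. In that case $r(A)\le1$, so the formula for $F$ is itself analytic on $\D$.
\item[(iii)] Statement \textup{(ii)} also holds for $\ell^2$-exactly minimal systems.
\end{enumerate}
\end{theorem}

\begin{theorem}[Strict bounded real lemma]\label{strict}
Let $r(A)<1$. Then $\sup_{\D}\|F\|<1$ if and only if there are a bounded, strictly positive $H$ and a number $\delta>0$ with
\begin{equation}\label{skyp}
M^*(H\oplus I)M+\delta I\le H\oplus I .
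\end{equation}
\end{theorem}

\section{Earlier proofs, and what is new}

Theorem \ref{standard}(i) is due to Arov, Kaashoek and Pik \cite{AKP06}. Parts (ii) and (iii) are due to Ball, Groenewald and ter Horst \cite{BGH1}, who also prove Theorem \ref{strict} and trace it to work of Yakubovich and of Ben-Artzi, Gohberg and Kaashoek. The difficulty is to construct a solution. I know of two methods in the literature.

\emph{Realization and similarity} \cite{AKP06,BGH1}. One invokes the theorem that every operator-valued Schur function has a contractive realization, and reduces that realization to a minimal one. A second theorem supplies a closed, possibly unbounded, pseudo-similarity $\Gamma$ from the given system to this one, and $H=\Gamma^*\Gamma$. Parts (ii) and (iii) use two further similarity theorems \cite[Theorem 1.5]{BGH1}. This is the shorter method, but the work lies in the theorems it invokes.

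\emph{Computation of storage functions} \cite{BGH2}. One factors the Hankel operator of $F$ through the unbounded operators $\mathbf W_o$ and $\mathbf W_c$. Douglas's lemma and Moore--Penrose inverses then give operators that are shown to be closable and to represent extremal storage functions. The KYP inequality is extended from a core, and the adjoint system is used to complete the analysis.

The two methods have continuous-time versions in \cite{AS} and \cite{BHK}, respectively. The Riccati form of the existence theorem in \cite{AKP16} is deduced from \cite{AKP06}.

\emph{What is new here is the proof.} Proposition \ref{construction} replaces both methods by one completion and the formula $H=(JJ^*)^{-1}-I$. Two choices remove the technical work. First, the norm of the state is built into the completion, so every operator before $H$ itself is bounded and all identities extend by continuity. Second, we minimize over the fibres of $J$, so $J$ need not be injective and there is no closability to prove. The construction uses only controllability. Parts (ii) and (iii) then follow together from two inequalities that every solution satisfies.

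No result from systems theory, dilation theory or Hardy space theory is quoted. The tools are Parseval's identity, Fatou's lemma, the polar decomposition of a bounded operator, the spectral theorem, and the closed graph and uniform boundedness theorems.

The ingredients have precedents. Minimizing the energy needed to reach a state is Willems's \emph{required supply} \cite{W}. Opmeer and Staffans \cite{OS} use a minimization over past inputs, with a positive cost, to obtain unbounded solutions of Riccati equations. Completions in energy norms serve as state spaces of passive realizations in \cite{AKP97}. Our way of attaching a selfadjoint operator to a form that need not be closable is that of Arendt and ter Elst \cite{AE}, and is related to Simon's regular part of a form \cite{S}; we prove what we need of it. The reduction of Theorem \ref{strict} to Theorem \ref{standard} is the one in \cite{PAJ,BGH1}, and is included for completeness.

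\section{Net energy}

Let $\E$ be the space of finitely supported sequences $u=(u_0,u_1,\dots)$ in $U$. Regard $u_k$ as the input at time $-k-1$ to a system initially at rest. The state at time $0$ is $Ru$. The output at time $-k-1$ and the \emph{net energy} supplied are
\[
y_k=\sum_{j\ge0}F_ju_{k+j},\qquad
e(u)=\sum_{k\ge0}\|u_k\|^2-\sum_{k\ge0}\|y_k\|^2 .
\]
All these sums are finite, and $e$ is a Hermitian quadratic form on $\E$. Applying one more input $v\in U$ turns $u$ into $[v,u]=(v,u_0,u_1,\dots)$, whose output sequence is $(CRu+Dv,y_0,y_1,\dots)$. Hence
\begin{equation}\label{step}
R[v,u]=ARu+Bv,\qquad e([v,u])=e(u)+\|v\|^2-\|CRu+Dv\|^2 .
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{schur}
$F$ is Schur if and only if $e\ge0$ on $\E$.
\end{lemma}

\begin{proof}
Let $F$ be Schur. The vector $y_k$ is the coefficient of $\lambda^{-k}$ in $F(\lambda)\sum_m u_m\lambda^{-m}$. Parseval's identity on the circle $|\lambda|=\rho<1$ therefore gives $\sum_k\rho^{-2k}\|y_k\|^2\le\sum_k\rho^{-2k}\|u_k\|^2$. Let $\rho\to1$.

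Conversely, let $e\ge0$. If the only nonzero entry of $u$ is $u_j=v$, then $y_0=F_jv$. So $\|F_j\|\le1$, and the series for $F$ converges on $\D$. Fix $\lambda\in\D$ and take $u=(v,\lambda v,\dots,\lambda^Nv,0,\dots)$. For each $k$ we have $y_k\to\lambda^kF(\lambda)v$ as $N\to\infty$. Fatou's lemma gives $\|F(\lambda)v\|^2\sum_k|\lambda|^{2k}\le\|v\|^2\sum_k|\lambda|^{2k}$.
\end{proof}

\begin{lemma}\label{bounds}
Every solution $H$ satisfies
\begin{align}
S_H(Ru)&\le e(u)\le\|u\|_{\ell^2}^2 &&(u\in\E),\label{upper}\\
S_H(x)&\ge\sum_{k\ge0}\|CA^kx\|^2 &&(x\in X).\label{lower}
\end{align}
In particular, if there is a solution, then $F$ is Schur.
\end{lemma}

\begin{proof}
The inequality $S_H(Ru)\le e(u)$ holds for $u=0$, and passes from $u$ to $[v,u]$ by \eqref{kyp} and \eqref{step}. This proves \eqref{upper}. Hence $e\ge0$, and $F$ is Schur by Lemma \ref{schur}. For \eqref{lower}, iterate $S_H(x)\ge\|Cx\|^2+S_H(Ax)$, which is \eqref{kyp} with $v=0$.
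\end{proof}

\section{The construction}

\begin{proposition}\label{construction}
If the system is controllable and $e\ge0$, then there is a solution.
\end{proposition}

\begin{proof}
\emph{Step 1: complete.} Give $\E$ the seminorm defined by
\[
\|u\|_K^2=e(u)+\|Ru\|^2 .
\]
Divide out the null vectors and complete, to get a Hilbert space $K$. Since $\|Ru\|\le\|u\|_K$, the map $R$ induces a contraction $J\colon K\to X$, which has dense range by controllability. The form $e$ extends continuously to $K$ as $e(\xi)=\|\xi\|_K^2-\|J\xi\|^2$. By \eqref{step},
\[
\|[v,u]\|_K^2\le e(u)+\|v\|^2+\|ARu+Bv\|^2\le(1+\|M\|^2)\bigl(\|v\|^2+\|u\|_K^2\bigr).
\]
So the linear map $(v,u)\mapsto[v,u]$ induces a bounded map $U\oplus K\to K$. By continuity, for all $v\in U$ and $\xi\in K$,
\begin{equation}\label{stepK}
J[v,\xi]=AJ\xi+Bv,\qquad e([v,\xi])=e(\xi)+\|v\|^2-\|CJ\xi+Dv\|^2 .
\end{equation}

\emph{Step 2: define $H$.} Since $J$ is a contraction with dense range, $P=(JJ^*)^{1/2}$ is injective and $0\le P\le I$. By the spectral theorem for $P$, the operator
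\[
H=P^{-2}-I=(JJ^*)^{-1}-I
\]
is selfadjoint and nonnegative, $\dom H^{1/2}=\ran P$, and $S_H(x)=\|P^{-1}x\|^2-\|x\|^2$ on this domain.

The polar decomposition of $J^*$ is $J^*=VP$, where $V\colon X\to K$ is an isometry because $P$ has dense range. Thus $J=PV^*$ with $V^*$ onto, and $\ran J=\ran P$. For $x$ in this range, $J\xi=x$ means $V^*\xi=P^{-1}x$. The least norm of such a $\xi$ is $\|P^{-1}x\|$, attained at $\xi=VP^{-1}x$. Therefore, with $\min\emptyset=\infty$,
\begin{equation}\label{min}
S_H(x)=\min\{e(\xi):\xi\in K,\ J\xi=x\}\qquad(x\in X).
\end{equation}

\emph{Step 3: check \eqref{kyp}.} We may assume $S_H(x)<\infty$. Let $\xi$ attain the minimum in \eqref{min}. Then $J[v,\xi]=Ax+Bv$, so \eqref{min} and \eqref{stepK} give
\[
S_H(Ax+Bv)\le e([v,\xi])=S_H(x)+\|v\|^2-\|Cx+Dv\|^2 .\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{standard}]
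In all three parts, the existence of a solution implies that $F$ is Schur, by Lemma \ref{bounds}. Conversely, let $F$ be Schur. In all three parts the system is minimal, so Lemma \ref{schur} and Proposition \ref{construction} give a solution $H$. By \eqref{lower} and observability, $S_H(x)>0$ for $x\ne0$. This proves (i).

Under the hypothesis of either (ii) or (iii), every $z\in X$ can be written as
\[
z=\lim_n Ru^{n}=\lim_n Qw^{n},
\]
where $u^n$ and $w^n$ are finitely supported and $(u^n)$, $(w^n)$ are Cauchy sequences in $\ell^2$. (In case (ii), take them independent of $n$.)

By \eqref{upper}, $\|H^{1/2}(Ru^n-Ru^m)\|\le\|u^n-u^m\|_{\ell^2}$. Since $H^{1/2}$ is closed, $z\in\dom H^{1/2}$. So $H^{1/2}$ is everywhere defined, and $H$ is bounded by the closed graph theorem.

By \eqref{lower} and the Cauchy--Schwarz inequality, for every $x\in X$,
\[
|\langle x,z\rangle|=\lim_n\Bigl|\sum_k\langle CA^kx,w^n_k\rangle\Bigr|
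\le\|H^{1/2}x\|\,\sup_n\|w^n\|_{\ell^2}.
\]
So the set $\{x:\|H^{1/2}x\|\le1\}$ is weakly bounded, and hence bounded by the uniform boundedness theorem. That is, $\|x\|\le c\|H^{1/2}x\|$ for some constant $c$, and $H$ is strictly positive.

Finally, \eqref{kyp} with $v=0$ gives $\|A^nx\|\le c\|H^{1/2}A^nx\|\le c\|H^{1/2}x\|$ for all $n$. Hence $r(A)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Suppose \eqref{skyp} holds. Then $H$ is a solution for the system with the same $A,B$ and the enlarged output $(Cx+Dv,\sqrt\delta\,v)$. Lemma \ref{bounds}, applied to that system, gives $\|F(\lambda)v\|^2+\delta\|v\|^2\le\|v\|^2$ on $\D$. So $\sup_\D\|F\|<1$.

Conversely, suppose $\sup_\D\|F\|<1$. For $\varepsilon>0$ consider the system with state $x\in X$, input $(v,z)\in U\oplus X$, next state $Ax+Bv+\varepsilon z$, and output $(Cx+Dv,\varepsilon x,\varepsilon v)$. It is exactly minimal, because $[\,B\ \ \varepsilon I\,]$ and $[\,C^*\ \ \varepsilon I\ \ 0\,]$ are onto. Its transfer function is
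\[
\begin{bmatrix}F&\varepsilon CG\\ \varepsilon GB&\varepsilon^2G\\ \varepsilon I&0\end{bmatrix},
\qquad G(\lambda)=\lambda(I-\lambda A)^{-1}.
\]
Since $r(A)<1$, the function $G$ is bounded on $\D$, so this transfer function is Schur for small $\varepsilon$. Theorem \ref{standard}(ii) gives a bounded, strictly positive solution $H$ for the enlarged system. Its inequality \eqref{kyp} with $z=0$ is \eqref{skyp} with $\delta=\varepsilon^2$.
\end{proof}

\section{A by-product: the greatest solution}

This section is not needed for the theorems. The maximality statements in \cite[Theorem 5.1]{AKP06} and \cite[Theorem 6.1]{BGH2} concern minimal systems, and compare only those solutions that satisfy additional core conditions. The solution constructed here dominates all solutions.

\begin{corollary}
Let the system be controllable, let $F$ be Schur, and let $H=(JJ^*)^{-1}-I$ as above. Then $S_{H'}\le S_H$ on $X$ for every solution $H'$.
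\end{corollary}

\begin{proof}
Let $S_H(x)<\infty$, let $\xi$ attain the minimum in \eqref{min}, and choose $u^n\in\E$ converging to $\xi$ in $K$. Then $Ru^n\to x$. By \eqref{upper},
\[
S_{H'}(Ru^n-Ru^m)\le e(u^n-u^m)\le\|u^n-u^m\|_K^2\to0 .
\]
Since $(H')^{1/2}$ is closed,
\[
S_{H'}(x)=\lim_nS_{H'}(Ru^n)\le\lim_ne(u^n)=e(\xi)=S_H(x).\qedhere
\]
\end{proof}

\end{document}
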